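\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eff}{\operatorname{eff}}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\post}{\operatorname{post}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Ks}{\widetilde{\mathrm{K}}\mathrm{s}}
\newcommand{\trans}[1]{\xrightarrow{#1}}

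\title{The Succinctness of Stable Computation,\\ via Geometric Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A chemical reaction network stably computes a number $k$ if it can always reach a configuration with $k$ output molecules in which the output can no longer change.
Luchsinger, Doty, and Soloveichik determined, for every $k$, how many reactions are needed if the network must also announce that it has finished.
They left open whether dropping this requirement saves reactions.
We prove that it saves at most a constant factor.
We also prove that population protocols with a bounded number of leaders need $\Omega(\log\log k)$ states to decide whether the input is at least $k$.
This improves Leroux's bound of $(\log\log k)^{1/2-\varepsilon}$ and is optimal for infinitely many $k$.

Both results come from one theorem about Petri nets of size $n$ and geometric dimension $g$.
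Suppose that a set is defined by comparing counters with constants up to $b$, and that it stays reachable along every run from $x$.
Then it can be reached from $x$ in $(n+b+\norm{x})^{2^{\Oo(g)}}$ steps.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Petri nets underlie two standard models of computation by anonymous agents: discrete chemical reaction networks (CRNs) and population protocols~\cite{AADFP06}.
In both models, the usual notion of correctness is \emph{stable computation}.
Whatever has happened so far, it must remain possible to reach a configuration whose output is correct and can never change again.
The system does not have to know when it has arrived there.
The expressive power of stable computation has long been understood~\cite{AAER07}.
This paper concerns its succinctness: how large, and how complicated, can a number computed by a small system be?

For CRNs, this question was studied in 2023 by Luchsinger, Doty, and Soloveichik~\cite{LDS23}.
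They considered \emph{halting} computation, a stronger notion in which a special species signals that the output is final.
They proved that the least number of reactions needed to produce exactly $k$ output molecules in this way is $\Theta(\Ks(k))$, where
\[
  \Ks(k) = \min\Big\{ \frac{|p|}{\log |p|} + \log \operatorname{space}(\mathcal{U}(p)) \;:\; \mathcal{U}(p) = k \Big\}
\]
is a space-aware Kolmogorov complexity with respect to a universal Turing machine $\mathcal{U}$.
Their lower bound uses the fact that producing the halting species is a coverability question.
In dimension $d$, coverability has witnesses of length $n^{2^{\Oo(d)}}$, by the refinement of Rackoff's argument~\cite{Rackoff78} due to K\"unnemann, Mazowiecki, Sch\"utze, Sinclair-Banks, and W\k{e}grzycki~\cite{KMSSW23}.
Stabilising, in contrast, is a reachability question, and reachability witnesses can have Ackermannian length~\cite{CO21,Leroux21}.
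Whether stable computation needs fewer reactions than halting computation was left open in~\cite{LDS23}.

For population protocols, the corresponding question asks how many states are needed to decide whether the input is at least $k$.
In 2018, Blondin, Esparza, and Jaax showed that, with a constant number of auxiliary agents called leaders, $\Oo(\log\log k)$ states suffice for infinitely many $k$~\cite{BEJ18}.
Czerner later achieved the same without leaders~\cite{Czerner24}.
For leaderless protocols, a doubly exponential bound on $k$ was proved by Czerner, Esparza, and Leroux~\cite{CEL23}.
For protocols with leaders, the first lower bound on the number of states was inverse Ackermannian~\cite{CE21}.
In 2022, Leroux improved it to $\Omega((\log\log k)^h)$ for every $h<1/2$~\cite{Leroux22}.
His main tool is a short run to a \emph{bottom configuration}, where some counters are trapped in a finite strongly connected graph and all the others can be pumped.
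The length of his run has exponent $d^{\Oo(d^2)}$, and this is the source of the square root.
We know of no published improvement.

Recently, Czerwi\'nski, Guttenberg, Orlikowski, Sinclair-Banks, and Zheng~\cite{CGOSZ26} showed that Rackoff's induction can be carried out on the \emph{geometric dimension} $g$, the dimension of the space spanned by the effects of cycles.
Their insight is a dichotomy.
Either a configuration is determined by a few of its small counters, or ignoring its large counters lowers the geometric dimension.
They apply it to coverability, boundedness, and simultaneous unboundedness.
We apply it to stable computation.

\paragraph*{Our Contributions}
We settle both questions.
First, the least number of reactions needed to stably compute $k$ is $\Theta(\Ks(k))$ (Theorem~\ref{thm:crn}).
So every CRN that stably computes a number can be replaced by a halting one that is larger by only a constant factor.
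Second, a population protocol with a bounded number of leaders needs $\Omega(\log\log k)$ states for the threshold $k$ (Theorem~\ref{thm:protocols}).

Both follow from a result about \emph{home spaces}, which are sets that can be reached from every reachable configuration.
Deciding whether a semilinear set is a home space is Ackermann-complete~\cite{JL24}.
We show that, nevertheless, a home space defined by comparing counters with constants up to $b$ can be reached from the initial configuration $x$ in $(n+b+\norm{x})^{2^{\Oo(g)}}$ steps (Theorem~\ref{thm:home}).
On the way, we lower the exponent in Leroux's theorem on bottom configurations from $d^{\Oo(d^2)}$ to $2^{\Oo(g)}$ (Theorem~\ref{thm:bottom}).

Both applications need the exponent $2^{\Oo(g)}$; the exponent $2^{\Oo(g\log g)}$ would settle neither.
The obstacle is linear algebra.
Solving a system of inequalities over the cycles of a graph with $s$ vertices produces numbers of order $s^{g}$, and an induction that does this on each of its $g$ levels ends with exponent $g^{g}$.
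The same loss appears in the bounds for boundedness in~\cite{Rackoff78,CGOSZ26}.
We avoid it with two new ingredients.
\begin{itemize}
\item The cycle space of a finite bottom component is spanned by vectors whose norm \emph{does not depend on the size of the component} (Theorem~\ref{thm:cycle-space}).
Each of these vectors is the difference of the effects of two cycles.
\item Such differences are enough for pumping.
We build a run that uses the worse of the two cycles many times, and afterwards replace each occurrence by the better one (Claim~\ref{clm:swap}).
\end{itemize}
The remaining ingredients are adapted from earlier work.
Section~\ref{sec:thin} is the dichotomy of~\cite{CGOSZ26}, used to extract a component in the manner of Leroux~\cite{Leroux13,Leroux22}.
The run built in Section~\ref{sec:home} has the pump-up, pump-down shape used by Kosaraju~\cite{Kosaraju82}.

\paragraph*{Paper Organisation}
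Section~\ref{sec:preliminaries} fixes notation and states the results that we import.
Section~\ref{sec:thin} treats thin configurations and Section~\ref{sec:cycle-spaces} treats cycle spaces.
We bound the distance to bottom configurations in Section~\ref{sec:bottom}, and to home spaces in Section~\ref{sec:home}.
The two applications are in Sections~\ref{sec:crn} and~\ref{sec:protocols}.
Section~\ref{sec:future} lists open questions.

\section{Preliminaries}
\label{sec:preliminaries}

We write $[d]=\{1,\dots,d\}$.
For a vector $v$, we write $v[i]$ for its $i$-th entry, $\norm{v}$ for its max-norm, and $v|_I$ for its restriction to a set $I$ of coordinates.
Restriction extends to sets of vectors.
Comparisons and minima are taken entrywise, also between a vector and a number.
The notation $2^{\Oo(g)}$ stands for $2^{c(g+1)}$ with an absolute constant $c$.

\paragraph*{Petri Nets}
A \emph{Petri net} with $d$ counters is a finite set $T$ of \emph{transitions} $t=(\pre(t),\post(t))\in\N^d\times\N^d$.
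The \emph{effect} of $t$ is $\eff(t)=\post(t)-\pre(t)$.
The effect of a word $\sigma\in T^*$ is the sum of the effects of its letters.

For $I\subseteq[d]$, an \emph{$I$-configuration} is a vector $u\in\N^I$.
A transition $t$ is \emph{enabled} at $u$ if $u\geq\pre(t)|_I$, and then $u\trans{t}u+\eff(t)|_I$.
Sequences of such steps are \emph{$I$-runs}, written $u\trans{\sigma}u'$; we then say that $\sigma$ is enabled at $u$ and that $u'$ is reachable from $u$.
When $I=[d]$ we speak simply of configurations and runs.
Effects are always vectors in $\Z^d$, even for $I$-runs.
A vector $y$ is \emph{coverable} from $x$ if some $y'\geq y$ is reachable from $x$.

Until the end of Section~\ref{sec:home}, we work with one Petri net and the following parameters:
\begin{itemize}
\item $n\geq 3$ is an integer bounding $d$, $|T|$, and all entries of all $\pre(t)$ and $\post(t)$;
\item $U\subseteq\Q^d$ is the vector space spanned by the effects of the transitions;
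\item $g=\dim U\leq\min(d,|T|)$ is the \emph{geometric dimension}.
\end{itemize}
Note that $\norm{\eff(\sigma)}\leq n|\sigma|$. We often use the next fact without mention.

\begin{fact}\label{fact:lift}
Let $J\subseteq K$ and $u\in\N^K$.
A word enabled at $u$ is enabled at $u|_J$ and at every $u'\geq u$.
Conversely, if $\sigma$ is enabled at $u|_J$ and $u\geq n|\sigma|$ on $K\setminus J$, then $\sigma$ is enabled at $u$.
\end{fact}

\paragraph*{Ranks of Sets of Counters}
The \emph{rank} of $I\subseteq[d]$ is $\rk I=\dim (U|_I)$, the geometric dimension that remains when only the counters in $I$ are kept.
Equivalently, it is the rank of the family of linear forms $v\mapsto v[i]$ on $U$, for $i\in I$.
The \emph{closure} $\cl(I)$ consists of all $i$ with $\rk(I\cup\{i\})=\rk I$, and $I$ is \emph{closed} if $\cl(I)=I$.
Closure is monotone and preserves rank.
If $J\subsetneq K$ are closed, then $\rk J<\rk K$.
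If $J\subseteq K$ have equal rank, then the restriction map $U|_K\to U|_J$ is a bijection, which gives the following.

\begin{fact}\label{fact:rank}
Let $J\subseteq K$ and $\rk J=\rk K$.
A vector of $U$ that vanishes on $J$ vanishes on $K$.
In particular, among the $K$-configurations reachable from a fixed one, each is determined by its restriction to $J$.
\end{fact}

\paragraph*{Components}
An \emph{$I$-component} is a finite nonempty set $G\subseteq\N^I$ that is the reachability set of each of its elements.
In other words, it is a finite bottom strongly connected component of the graph of $I$-configurations.
Two $I$-components are equal or disjoint.
The counters in $\cl(\emptyset)$ never change, so every $\cl(\emptyset)$-configuration forms a component by itself.

A \emph{cycle at} $u\in G$ is a word $\theta$ with $u\trans{\theta}u$.
The \emph{cycle space} $V(G)\subseteq U$ is spanned by the effects of all cycles of $G$.
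All its vectors vanish on $I$.
It is already spanned by the effects of simple cycles, which have length at most $|G|$.

Let $J\subseteq K$ and let $H$ be a $J$-component.
A $K$-configuration $u$ \emph{lies over} $H$ if $u|_J\in H$.
Everything reachable from $u$ then lies over $H$ as well.
A $K$-component $G$ lies over $H$ if one of its elements does, and hence all do.
In that case $V(G)\subseteq V(H)$.

\paragraph*{Coverability and Integer Reachability}
A \emph{vector addition system with states} (VASS) is a finite directed graph whose edges are labelled by integer vectors.
A configuration consists of a vertex and a nonnegative integer vector, and following an edge adds its label.
In a \emph{$\Z$-run}, the vectors may become negative.
The geometric dimension of a VASS is the dimension of the span of the effects of its cycles.

\begin{theorem}[{\cite[Sections 3.1 and 6]{CGOSZ26}}]\label{thm:import}
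There is a constant $c$ such that the following holds in every VASS of size $m$, encoded in unary, and of geometric dimension at most $g$.
\begin{enumerate}[(a)]
\item If a configuration $y$ is coverable from $x$, then it is covered by a run from $x$ of length at most $(m+\norm{y}+2)^{c2^{g}}$.
\item If there is a $\Z$-run from $x$ to $y$, then there is one of length at most $(m+\norm{x}+\norm{y}+2)^{c(g+1)}$.
\end{enumerate}
\end{theorem}

A transition of a Petri net is simulated by two consecutive edges, labelled $-\pre(t)$ and $\post(t)$.
Doing this around one central vertex turns our net into a VASS of size $n^{\Oo(1)}$ and geometric dimension $g$.
So part (a) also applies to the net.

\paragraph*{Cones}
We write $\cone(Y)$ for the set of nonnegative rational combinations of $Y$.
Sums of elements of $Y$ may contain repetitions.
The next lemma is a routine consequence of Carath\'eodory's theorem and Cramer's rule; see Appendix~\ref{app:cones}.

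\begin{lemma}\label{lem:cones}
Let $Y\subseteq U\cap\Z^d$ be a set of vectors of norm at most $D$, where $D\geq 1$, and let $E=(nD)^{g+2}$.
Let $F_0\subseteq[d]$, let $\mathcal{P}=\{v\in\cone(Y): v\geq 0,\ v|_{F_0}=0\}$, and let $O$ be the union of the supports of the vectors in $\mathcal{P}$.
\begin{enumerate}[(a)]
\item Some sum of at most $E$ elements of $Y$ is positive on $O$ and zero outside $O$.
\item Let $a\geq 0$ and $v\in\cone(Y)$. If $v\geq -a$ everywhere and $v\leq a$ on $F_0$, then $v\leq Ea$ outside $O$.
\item Let $F\subseteq[d]$ and let $z\in\cone(Y)|_F$ be an integer vector. For some integer $1\leq c\leq E$, the vector $cz$ is the restriction to $F$ of a sum of at most $E\norm{z}$ elements of $Y$.
\end{enumerate}
\end{lemma}

\section{Thin Configurations}
\label{sec:thin}

In this section we show how to reach a configuration in which some counters are trapped in a component, while all other counters exceed the size of that component by a prescribed factor $A$.
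We start over a component $H$ that has already been found.
The important feature is that the size is squared only once for each unit of \emph{additional} rank.

\begin{lemma}\label{lem:extract}
Let $J\subseteq K$ be closed sets, $H$ a $J$-component, $u$ a $K$-configuration over $H$, and $A\geq n$ an integer.
Define $s_0,s_1,\dots$ by $A^3s_j=(A^3|H|)^{2^j}$.
There are a closed set $I$ with $J\subseteq I\subseteq K$, an $I$-component $G$, and a $K$-run $u\trans{\sigma}u'$ such that $u'$ lies over $G$ and
\[
  |\sigma|\leq 2s_{\rk K-\rk J},\qquad |G|\leq s_{\rk I-\rk J},\qquad u'\geq A|G| \text{ on } K\setminus I.
\]
\end{lemma}

Write $k=\rk K-\rk J$ and $C_j=3As_j$.
Note that $s_0=|H|$ and $s_{j+1}=A^3s_j^2\geq dC_js_j$.
The following definition is a version, relative to $J$, of the thin configurations of~\cite{CGOSZ26}.
We phrase it with ranks; the distinguished coordinates of a clean basis in that paper are precisely a minimal set of counters of full rank.

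\begin{definition}[Thin and thick configurations]
For $0\leq j<k$, a $K$-configuration $y$ is \emph{$j$-thick} if the set
$S_j(y)=J\cup\{i\in K: y[i]<C_j\}$ has rank at most $\rk J+j$.
It is \emph{thin} if it is $j$-thick for no such $j$.
\end{definition}

\begin{claim}\label{clm:count}
At most $s_k$ thin $K$-configurations are reachable from $u$.
\end{claim}
\begin{proof}
Let $y$ be one of them.
We choose counters $i_0,\dots,i_{k-1}$ in turn, so that each raises the rank by one.
When $i_j$ is to be chosen, the set $J\cup\{i_0,\dots,i_{j-1}\}$ has rank $\rk J+j$, which is less than $\rk S_j(y)$.
So some $i_j\in S_j(y)$ raises its rank.
This counter is not in $J$, and hence $y[i_j]<C_j$.
The final set has rank $\rk K$.
By Fact~\ref{fact:rank}, $y$ is determined by $y|_J\in H$ and the pairs $(i_j,y[i_j])$.
This leaves at most $|H|\prod_{j<k}dC_j\leq s_k$ possibilities.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extract}]
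We use induction on $k$, keeping $J$, $H$, and $A$ fixed.
Suppose first that all $K$-configurations reachable from $u$ are thin, as is the case when $k=0$.
Then there are at most $s_k$ of them.
So some $K$-component $G$ of size at most $s_k$ is reached in fewer than $s_k$ steps, and we take $I=K$.

Otherwise, take a shortest $K$-run from $u$ to a configuration $y$ that is $j$-thick for some $j<k$.
By Claim~\ref{clm:count}, it has at most $s_k$ steps.
The set $K_1=\cl(S_j(y))$ satisfies $J\subseteq K_1\subseteq K$ and $\rk K_1-\rk J\leq j$.
The induction hypothesis for $K_1$ and $y|_{K_1}$ gives $I$, $G$, and a word $\sigma_1$ with $|\sigma_1|\leq 2s_j$ and $|G|\leq s_j$.
On $K\setminus K_1$ we have $y\geq 3As_j\geq n|\sigma_1|+A|G|$.
Hence $\sigma_1$ is enabled at $y$, and it leaves these counters at least $A|G|$.
The counters in $K_1\setminus I$ end at least $A|G|$ by the induction hypothesis.
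The whole run has length at most $s_k+2s_j\leq 2s_k$.
\end{proof}

\section{Cycle Spaces of Components}
\label{sec:cycle-spaces}

A fixed net can have arbitrarily large components, and their simple cycles can have arbitrarily large effects.
In this section we prove that their cycle spaces are nevertheless spanned by small vectors.
We also keep track of how these vectors are obtained from cycles.

\begin{definition}[Cost]
A vector $v\in\Z^d$ has \emph{cost at most $\ell$} in a component $G$ if, at every $u\in G$, there are cycles $\theta,\theta'$ of length at most $\ell$ with $v=\eff(\theta')-\eff(\theta)$.
\end{definition}

\begin{theorem}\label{thm:cycle-space}
Let $D=n^{4\cdot 80^g}$.
For every closed set $I$ and every $I$-component $G$, the space $V(G)$ is spanned by integer vectors of norm at most $D$ and cost at most $D|G|$ in $G$.
\end{theorem}

The idea is to choose a component $H$ below $G$ of the highest rank among those that are not too large for their rank.
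Any further counters of $G$ then have so much room that they restrict the cycle space only by having to return to their initial values.
So $V(G)$ is obtained from $V(H)$ by Gaussian elimination.

We start with two observations about cost.
Cost is unchanged by negation.
It is subadditive, since cycles at the same configuration can be concatenated.

\begin{claim}\label{clm:close}
If two words of length at most $\ell$ lead from some $u'\in G$ to the same $w\in G$, then the difference of their effects has cost at most $\ell+2|G|$ in $G$.
\end{claim}
\begin{proof}
Given $u\in G$, prefix both words with the same shortest path from $u$ to $u'$, and append the same shortest path from $w$ to $u$.
\end{proof}

\begin{claim}\label{clm:eliminate}
Suppose that a space $V$ is spanned by integer vectors of norm at most $b/2$ and cost at most $\ell$ in $G$, where $b\geq 1$.
For every $i$, the space $\{v\in V: v[i]=0\}$ is spanned by integer vectors of norm at most $b^2/2$ and cost at most $b\ell$ in $G$.
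\end{claim}
\begin{proof}
Let $v_1,v_2,\dots$ be the spanning vectors.
If they all vanish at $i$, keep them.
Otherwise assume $v_1[i]\neq 0$, and take the vectors $v_j'=v_1[i]\,v_j-v_j[i]\,v_1$.
They vanish at $i$ and satisfy both bounds.
If $v=\sum_j\lambda_jv_j$ vanishes at $i$, then $v_1[i]\,v=\sum_j\lambda_jv_j'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle-space}]
Call a pair $(J,H)$ \emph{modest} if $J\subseteq I$ is closed, $H$ is a $J$-component, $G$ lies over $H$, and
\[
  n|H|\leq n^{80^{\rk J}}.
\]
There is a modest pair with $J=\cl(\emptyset)$ and $|H|=1$.
Fix a modest pair $(J,H)$ with $\rk J$ as large as possible.
Put $a=n^{80^{\rk J}}$ and $b_k=a^{2^{k+1}}$, so that $b_{k+1}=b_k^2$.
For $K\supseteq J$, let
\[
  V_K=\{v\in V(H): v|_K=0\}.
\]
We prove the following statement by induction on $k$.
\begin{quote}
$(*)$ Let $K$ be closed, with $J\subseteq K\subseteq I$ and $\rk K-\rk J=k$.
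Suppose that $G$ lies over a $K$-component $G_K$.
Then $V_K$ is spanned by integer vectors of norm at most $b_k/2$ and cost at most $b_k^2|G_K|$ in $G_K$.
\end{quote}

If $k=0$, then $K=J$, $G_K=H$, and $V_K=V(H)$.
The effects of simple cycles have norm at most $n|H|\leq a\leq b_0/2$.
By Claim~\ref{clm:close}, applied to a simple cycle and the empty word, they have cost at most $3|H|\leq b_0^2|H|$.

Let $k\geq 1$.
Since $G$ lies over both $G_K$ and $H$, the component $G_K$ lies over $H$.
Apply Lemma~\ref{lem:extract} to $J\subseteq K$, the component $H$, any element of $G_K$, and $A=b_k^3$.
We obtain a closed set $K'$ with $J\subseteq K'\subseteq K$, a $K'$-component $G'$, and some $u'\in G_K$ over $G'$ with
\begin{equation}\label{eq:room}
  u'\geq b_k^3|G'| \quad\text{on } K\setminus K'.
\end{equation}

We first show that $K'\neq K$.
Otherwise $G'=G_K$, and the size bound of Lemma~\ref{lem:extract} gives
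\[
  n|G_K|\leq (A^3|H|)^{2^k}\leq (b_k^{10})^{2^k}=a^{20\cdot 4^k}\leq a^{80^k}=n^{80^{\rk K}}.
\]
Then $(K,G_K)$ would be modest, contrary to the choice of $J$.
Hence $k'=\rk K'-\rk J$ is less than $k$.

The component $G_K$ lies over $G'$, and therefore so does $G$.
By induction, $V_{K'}$ is spanned by vectors of norm at most $b_{k'}/2$ and cost at most $b_{k'}^2|G'|$ in $G'$.
Choose $k-k'$ counters of $K$ that raise the rank of $K'$ to $\rk K$.
By Fact~\ref{fact:rank}, $V_K$ consists of the vectors of $V_{K'}$ that vanish on these counters.
Apply Claim~\ref{clm:eliminate} once for each of them.
It follows that $V_K$ is spanned by integer vectors of norm at most $b_k/2$ whose cost \emph{in $G'$} is at most
\[
  b_{k'}^2|G'|\cdot b_{k'}b_{k'+1}\cdots b_{k-1}=b_{k'}b_k|G'|.
\]

It remains to transfer the cost from $G'$ to $G_K$.
Let $v$ be one of these vectors.
Take cycles $\theta,\theta'$ at $u'|_{K'}$, of length at most $b_{k'}b_k|G'|$, with $v=\eff(\theta')-\eff(\theta)$.
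By~\eqref{eq:room} and Fact~\ref{fact:lift}, both are enabled at $u'$.
Since $v|_K=0$, they lead to the same element of $G_K$.
For the same reason~\eqref{eq:room}, every simple path of $G'$ starting at $u'|_{K'}$ is enabled at $u'$.
So $G_K$ projects onto $G'$, and $|G'|\leq|G_K|$.
By Claim~\ref{clm:close}, the cost of $v$ in $G_K$ is at most $(b_{k'}b_k+2)|G_K|\leq b_k^2|G_K|$.
This proves $(*)$.

Finally, take $K=I$ and $G_K=G$.
We have $V(G)\subseteq V_I$.
The vectors given by $(*)$ have finite cost in $G$, so they belong to $V(G)$.
Hence they span $V(G)$.
The bounds follow from $b_k^2=n^{80^{\rk J}\cdot 2^{k+2}}\leq D$, as $\rk J+k\leq g$.
\end{proof}

\section{Bottom Configurations}
\label{sec:bottom}

The result of this section was proved by Leroux~\cite{Leroux22} with exponent $d^{\Oo(d^2)}$.

\begin{theorem}\label{thm:bottom}
For every configuration $x$ there are a set $B\subseteq[d]$, a $B$-component $G^*$, and a run $x\trans{\sigma}\alpha\trans{\omega}\beta$ such that
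\begin{itemize}
\item $\alpha|_B=\beta|_B\in G^*$, and $\alpha[i]<\beta[i]$ for all $i\notin B$;
\item $|\sigma|$, $|\omega|$, and $|G^*|$ are at most $(n+\norm{x})^{2^{\Oo(g)}}$.
\end{itemize}
\end{theorem}

The proof maintains a component $G$ whose size is bounded independently of $x$.
Its cycle space divides the counters into those that are bounded for linear reasons and the rest.
We try to increase the rest.
Either this succeeds, or we are led to a component of higher rank.

Let $D$ be as in Theorem~\ref{thm:cycle-space}, and put
\[
  E=(nD)^{g+2},\qquad A=nED,\qquad W=(A^3)^{2^g}.
\]
All of these numbers are at most $n^{2^{\Oo(g)}}$.

\begin{definition}[Small components]
An $I$-component $G$ is \emph{small} if $I$ is closed and $A^3|G|\leq(A^3)^{2^{\rk I}}$.
Its \emph{rank} is $\rk I$.
We write $R(G)$ for the union of the supports of the nonnegative vectors in $V(G)$, and $B(G)=[d]\setminus R(G)$.
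\end{definition}

A small $I$-component $G$ satisfies $A^3|G|\leq W$ and $I\subseteq B(G)$.
If $G'$ lies over $G$, then $B(G)\subseteq B(G')$.
Let $Y$ consist of the vectors from Theorem~\ref{thm:cycle-space} and their negatives, so that $\cone(Y)=V(G)$.
Lemma~\ref{lem:cones}(a), with $F_0=\emptyset$, gives an integer vector $v_G\in V(G)$ that is positive on $R(G)$ and zero on $B(G)$.
Its cost in $G$ is at most
\begin{equation}\label{eq:cost}
  ED|G|=A|G|/n.
\end{equation}
This is where Theorem~\ref{thm:cycle-space} is needed: the bound~\eqref{eq:cost} is linear in $|G|$.

\begin{claim}\label{clm:bounded}
Let the configuration $y$ lie over a small component $G$, and let $B=B(G)$.
Every $B$-configuration reachable from $y|_B$ has norm less than $W(\norm{y}+1)$.
\end{claim}
\begin{proof}
Let $y|_B\trans{\rho}y'$ and put $a=\norm{y}+n|G|$.
The word $\rho$ labels a path in $G$.
Complete it to a cycle with fewer than $|G|$ further steps, and let $v\in V(G)$ be the effect of this cycle.
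Then $v\geq -a$ on $B$.
By adding a multiple of $v_G$ we obtain $v\geq -a$ everywhere, without changing $v|_B$.
Lemma~\ref{lem:cones}(b) gives $v\leq Ea$ on $B$.
Hence $\norm{y'}\leq(E+1)a\leq 2A|G|(\norm{y}+1)<W(\norm{y}+1)$.
\end{proof}

\begin{claim}\label{clm:swap}
Let the configuration $y$ lie over a small component $G$, and let $h\in\N$.
There is a run of length at most $hW/n$ from $y$ to a configuration $y'$ such that either
\begin{enumerate}[(i)]
\item $y'\geq h$ on $R(G)$, or
\item $y'$ lies over a small component that lies over $G$ and has higher rank.
\end{enumerate}
\end{claim}
\begin{proof}
Let $G$ be an $I$-component.
We build a run from $y$ in up to $h$ rounds.
In round $j$, apply Lemma~\ref{lem:extract} to $I\subseteq[d]$, the component $G$, the current configuration, and $A$.
Fire the resulting word $\sigma_j$, which has length at most $2W/A^3$.
The resulting $I'$-component $G'$ lies over $G$.
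It is small, because
\[
  A^3|G'|\leq(A^3|G|)^{2^{\rk I'-\rk I}}\leq(A^3)^{2^{\rk I'}}.
\]
If $I'\neq I$, stop with outcome (ii).
Otherwise $G'=G$, and all counters outside $I$ are now at least $A|G|$.
By~\eqref{eq:cost}, at the current element of $G$ there are cycles $\theta_j,\theta_j'$ of length at most $A|G|/n$ with $\eff(\theta_j')-\eff(\theta_j)=v_G$.
Both are enabled at the current configuration.
Fire $\theta_j$ and end the round.

Suppose that all $h$ rounds are completed.
Then $\sigma_1\theta_1\cdots\sigma_h\theta_h$ leads from $y$ to some configuration $z$.
Consider instead the word $\sigma_1\theta_1'\cdots\sigma_h\theta_h'$.
By induction on $j$, it reaches the beginning of round $j$ in the original configuration plus $(j-1)v_G$.
Indeed, $\sigma_j\theta_j'$ is enabled at the original configuration, and $v_G\geq 0$.
So this word leads from $y$ to $y'=z+hv_G$, which gives outcome (i).

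In both cases, a round has length at most $2W/A^3+W/(nA^2)\leq W/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bottom}]
Define the \emph{weight} of a run of length $\ell$ from $x$ to be $\norm{x}+n\ell$.
It bounds both the length of the run and the norms of its configurations.
We build a run from $x$ in stages.
At the beginning of a stage we have:
\begin{itemize}
\item a number $Z\geq W$, and a run of weight less than $Z$ from $x$ to a configuration $y$;
\item a small component $G$ over which $y$ lies;
\item a set $B^-\subseteq B(G)$ such that at most $Z$ many $B^-$-configurations are reachable from $y|_{B^-}$.
\end{itemize}
Initially $y=x$, $G=\{x|_{\cl(\emptyset)}\}$, $B^-=\emptyset$, and $Z=W+\norm{x}$.

Let $B=B(G)$, $R=R(G)$, and $e=\rk B-\rk B^-$.
By Fact~\ref{fact:rank}, a $B$-configuration reachable from $y|_B$ is determined by its restriction to $B^-$ and to $e$ further fixed counters.
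By Claim~\ref{clm:bounded}, the number of these configurations is at most
\[
  P=Z\,(WZ)^e.
\]
The stage extends the run in four steps.
It is interrupted as soon as Claim~\ref{clm:swap} gives outcome (ii).
\begin{enumerate}
\item Apply Claim~\ref{clm:swap} with $h=nP$.
\item Take a $B$-run of fewer than $P$ steps into a $B$-component $G^*$; note that $|G^*|\leq P$.
After step~1, its word is enabled in the full net.
Fire it, and call the result $\alpha$.
\item Apply Claim~\ref{clm:swap} to $\alpha$ and $G$, with $h=\norm{\alpha}+nP$.
\item The current configuration lies over $G^*$.
Take a path of fewer than $P$ steps in $G^*$ back to $\alpha|_B$.
After step~3, its word is enabled in the full net.
Fire it, and call the result $\beta$.
\end{enumerate}
If the stage is completed, then $\beta|_B=\alpha|_B$ and $\beta>\norm{\alpha}$ on $R$, so the construction is finished.

After steps 1 and 2 the weight is less than $Z+nPW+nP\leq 3nPW$.
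So $h\leq 4nPW$ in step~3.
At the end of the stage, whether it is completed or interrupted, the weight is less than
\[
  3nPW+4nPW^2+nP\leq 8nPW^2\leq PW^3.
\]
If the stage is interrupted, we begin a new one with the component given by outcome (ii), with $B$ in place of $B^-$, and with $PW^3$ in place of $Z$.
The three conditions hold again.

Each interruption raises the rank of $G$, so there are at most $g+1$ stages.
The sets $B$ form an increasing chain, so the numbers $e$ add up to at most $g$.
In each stage,
\[
  PW^3=Z^{1+e}W^{3+e}\leq Z^{4+2e}\leq Z^{2^{e+2}}.
\]
The final weight and $|G^*|$ are therefore at most $(W+\norm{x})^{2^{3g+2}}\leq(n+\norm{x})^{2^{\Oo(g)}}$.
\end{proof}

\section{Home Spaces}
\label{sec:home}

A set $X\subseteq\N^d$ is a \emph{home space} for $x$ if some element of $X$ is reachable from every configuration reachable from $x$.
For $b\in\N$, the set $X$ is \emph{$b$-saturated} if the membership of $y$ in $X$ depends only on $\min(y,b)$.

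\begin{theorem}\label{thm:home}
If $X$ is a $b$-saturated home space for $x$, then there is a run from $x$ to $X$ of length at most $(n+b+\norm{x})^{2^{\Oo(g)}}$.
\end{theorem}

Call a number \emph{moderate} if it is at most $(n+b+\norm{x})^{2^{\Oo(g)}}$.
Moderate numbers are closed under sums, products, and powers with exponent $2^{\Oo(g)}$.
We use these operations only a fixed number of times.

Take $B$, $G=G^*$, $\alpha$, and $\omega$ from Theorem~\ref{thm:bottom}.
Let $R=[d]\setminus B$, $u=\alpha|_B$, and $p=\eff(\omega)$.
Thus $p$ is zero on $B$ and positive on $R$.
It suffices to find a run of moderate length from $\alpha$ to $X$.
The cycle $\omega$ pumps the counters up.
We use the home space property to find a target, a cycle $\delta$ that pumps down to the target, and a cycle $\lambda$ that balances the two.

Let $Y$ be the set of effects of simple cycles of $G$; they have norm at most $n|G|$.
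The effect of any cycle of $G$ lies in $\cone(Y)$.
The effect of any path in $G$ is within distance $n|G|$ of $\cone(Y)$.
The number $E$ that Lemma~\ref{lem:cones} associates with this set $Y$ is moderate.

\begin{claim}\label{clm:target}
There are a partition $[d]=F\cup O$ with $B\subseteq F$, and a vector $m\in\N^F$ of moderate norm, with the following properties.
\begin{enumerate}[(a)]
\item Every configuration that equals $m$ on $F$ and is at least $b$ on $O$ belongs to $X$.
\item Some sum of moderately many elements of $Y$ is zero on $F$ and positive on $O$.
\item For infinitely many $j$ there are runs $\alpha\trans{*}\alpha_j\trans{\rho_j}\mu_j$ with $\alpha_j|_B=u$, $\alpha_j\geq j$ on $R$, and $\mu_j|_F=m$.
\item The cone $\cone(Y)|_F$ is a vector space.
\end{enumerate}
\end{claim}
\begin{proof}
Let $\eta$ be a cycle at $u$, of any length, that traverses every simple cycle of $G$ as a contiguous part.
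The word $\zeta=\omega^{n|\eta|+1}\eta$ is enabled at $\alpha$, and its effect is zero on $B$ and positive on $R$.
So $\alpha_j=\alpha+j\eff(\zeta)$ is reachable from $\alpha$ for every $j$.
Since $X$ is a home space, there are runs $\alpha_j\trans{\rho_j}\mu_j$ with $\mu_j\in X$.

Keep an infinite set of indices $j$ on which $\min(\mu_j,b)$ is a fixed vector $\tau$.
Apply Lemma~\ref{lem:cones} to $Y$ and $F_0=\{i:\tau[i]<b\}$.
Let $O$ be the set defined there, and let $F=[d]\setminus O$.
Then $F\supseteq F_0\cup B$, and (b) is Lemma~\ref{lem:cones}(a).

Let $a=\norm{\alpha}+b+n|G|$.
The vector $\mu_j-\alpha$ is within distance $n|G|$ of some $v\in\cone(Y)$.
This $v$ is at least $-a$ everywhere and at most $a$ on $F_0$.
By Lemma~\ref{lem:cones}(b), $\norm{\mu_j|_F}\leq(E+1)a$.
So we can keep an infinite set of indices on which $\mu_j|_F$ is a fixed vector $m$ of moderate norm.
This gives (c).
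Since $\tau$ equals $b$ on $O$, every configuration $y$ as in (a) has $\min(y,b)=\tau$, and hence belongs to $X$.

For (d), note that $\eff(\rho_j)|_F=m-\alpha|_F-j\eff(\zeta)|_F$ is within distance $n|G|$ of $\cone(Y)|_F$.
Divide by $j$ and let $j$ tend to infinity.
Finitely generated cones are closed, so $-\eff(\zeta)|_F\in\cone(Y)|_F$.
For each $v\in Y$, the vector $\eff(\zeta)-v$ is the effect of the cycle obtained by deleting one simple cycle from $\zeta$, so it lies in $\cone(Y)$.
Adding the two gives $-v|_F\in\cone(Y)|_F$.
\end{proof}

Let $w=m|_B$, which belongs to $G$.

\begin{claim}\label{clm:down}
There are words $\delta$ and $\pi$ of moderate length such that:
\begin{enumerate}[(a)]
\item $\delta$ is a cycle at $w$, it labels an $F$-run ending in $m$, and $\eff(\delta)\leq-1$ on $F\setminus B$;
\item $\pi$ labels a path from $u$ to $w$ in $G$, and $\eff(\pi)|_F=m-\alpha|_F$.
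\end{enumerate}
\end{claim}
\begin{proof}
If $F=B$, take the empty word and a simple path.
Otherwise, consider the VASS with counters $F\setminus B$ that runs $G$ backwards.
For each step $w_1\trans{t}w_2$ of $G$, it has a path of two edges from $w_2$ to $w_1$ through a fresh vertex, labelled by the restrictions of $-\post(t)$ and $\pre(t)$.
Its size is moderate and its geometric dimension is at most $g$.

Start at the vertex $w$ with counters $m|_{F\setminus B}$.
Follow $\rho_j$ backwards, and then follow backwards a simple path from $w$ to $u$.
For large $j$ this is a run, and it returns to $w$ with all counters at least $j-n|G|$.
So the configuration with vertex $w$ and counters $m|_{F\setminus B}+1$ is coverable.
Theorem~\ref{thm:import}(a) gives a covering run of moderate length, and its reversal is $\delta$.

Reversing a run from $\alpha$ to $\mu_j$ gives a run from $(w,m|_{F\setminus B})$ to $(u,\alpha|_{F\setminus B})$.
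Theorem~\ref{thm:import}(b) gives a $\Z$-run of moderate length between these configurations, and its reversal is $\pi$.
\end{proof}

\begin{claim}\label{clm:balance}
There are a moderate integer $c\geq 1$ and a cycle $\lambda$ at $w$ of moderate length such that
$q=cp+\eff(\lambda)+c\eff(\delta)$ is zero on $F$ and at least $1+2cn|\delta|$ on $O$.
\end{claim}
\begin{proof}
Let $\Theta$ be a cycle at $w$ of length at most $|G|^2$ that visits all of $G$.
The vector $z=p+\eff(\delta)+\eff(\Theta)$ lies in $\cone(Y)$.
By Claim~\ref{clm:target}(d), $-z|_F\in\cone(Y)|_F$.
Lemma~\ref{lem:cones}(c) gives a moderate $c\geq 1$ and moderately many simple cycles whose effects add up to $-cz$ on $F$.
Add to them copies of the collection from Claim~\ref{clm:target}(b).
Each copy changes nothing on $F$ and adds at least $1$ on $O$, so moderately many copies achieve the bound on $O$.
Obtain $\lambda$ by inserting all these simple cycles into $\Theta^c$.
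\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:home}]
Let $h=b+n|\pi|+n|\lambda|$.
We show that the word
\[
  \omega^{ch}\;\pi\;\lambda^h\;\delta^{ch},
\]
which has moderate length, leads from $\alpha$ to $X$.
It labels a path in $G$, so only the counters in $R$ need checking.

Let $p'=cp+\eff(\lambda)=q-c\eff(\delta)$.
On $F\setminus B$ we have $p'=-c\eff(\delta)\geq 1$.
On $O$ we have $p'\geq 1+cn|\delta|$.
So both $cp$ and $p'$ are at least $1$ on $R$.

The prefix $\omega^{ch}$ is enabled at $\alpha$ and makes all counters in $R$ at least $h$.
So $\pi$ is enabled next.
After $j\leq h$ copies of $\lambda$, the counters are
\[
  \alpha+\eff(\pi)+(h-j)\,cp+jp'.
\]
On $R$ this is at least $h-n|\pi|\geq n|\lambda|$, so all $h$ copies of $\lambda$ can be fired.
Let $y=\alpha+\eff(\pi)+hp'$ be the configuration reached.

On $F$ we have $y|_F=m-ch\eff(\delta)|_F$.
The word $\delta$ is enabled at $m-\eff(\delta)|_F$, and $\eff(\delta)|_F\leq 0$.
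So $\delta^{ch}$ labels an $F$-run from $y|_F$ to $m$.
On $O$ we have
\[
  y\geq h-n|\pi|+chn|\delta|\geq b+n|\delta^{ch}|.
\]
Hence $\delta^{ch}$ is enabled at $y$, and it leads to a configuration that equals $m$ on $F$ and is at least $b$ on $O$.
By Claim~\ref{clm:target}(a), this configuration is in $X$.
\end{proof}

\begin{remark}
The exponent $2^{\Oo(g)}$ is optimal.
If every transition can be undone, then every set that can be reached is a home space.
Mayr and Meyer~\cite{MM82} construct such nets of size $\Oo(k)$ in which making a particular counter positive, from a configuration of constant size, takes $2^{2^{\Omega(k)}}$ steps.
\end{remark}

Stability is a non-coverability property.
The following standard observation therefore lets us apply Theorem~\ref{thm:home} to it.

\begin{lemma}\label{lem:stable}
Let $\mathcal{Y}$ be a set of configurations of norm at most $n$.
The set of configurations from which no element of $\mathcal{Y}$ is coverable is $b$-saturated for some $b\leq n^{2^{\Oo(g)}}$.
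\end{lemma}
\begin{proof}
By Theorem~\ref{thm:import}(a), there is $\ell\leq n^{2^{\Oo(g)}}$ such that every element of $\mathcal{Y}$ coverable from a configuration $y$ is covered within $\ell$ steps.
Let $b=n(\ell+1)$.
The same word then covers that element from $\min(y,b)$.
Conversely, whatever is coverable from $\min(y,b)$ is coverable from $y$.
\end{proof}

\section{Reaction Complexity of Stable Computation}
\label{sec:crn}

A CRN is a Petri net whose counters are called \emph{species} and whose transitions are called \emph{reactions}.
As in~\cite{LDS23}, the number of molecules consumed or produced by a reaction is bounded by a fixed constant.
Our lower bound holds for any value of this constant.
The initial configuration $x$ consists of a single molecule of a leader species, and there is a designated output species.

A configuration is \emph{output-stable} if all configurations reachable from it have the same number of output molecules.
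The CRN \emph{stably computes} $k$ if the output-stable configurations with $k$ output molecules form a home space for $x$.
It \emph{haltingly computes} $k$ if, in addition, it has a species that can always eventually be produced and whose presence guarantees output-stability.
In the definition of $\Ks$, the machine $\mathcal{U}$ is a standard universal machine; we only need that it simulates other machines with polynomial overhead in space.

\begin{theorem}[\cite{LDS23}]\label{thm:lds}
Every $k\in\N$ is haltingly computed by a CRN with $\Oo(\Ks(k))$ reactions.
\end{theorem}

We now show that this construction is optimal even among CRNs that do not halt.

\begin{theorem}\label{thm:crn}
If a CRN with $r\geq 2$ reactions stably computes $k$, then $k\leq 2^{2^{\Oo(r)}}$ and $\Ks(k)=\Oo(r)$.
Consequently, $k$ is haltingly computed by a CRN with $\Oo(r)$ reactions, and the least number of reactions needed to stably compute $k$ is $\Theta(\Ks(k))$.
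\end{theorem}
\begin{proof}
After discarding unused species, we have $n=\Oo(r)$ and $g\leq r$.
Let $X$ be the set of all output-stable configurations.
It is a home space for $x$.
Every element of $X$ reachable from $x$ has exactly $k$ output molecules, because it can reach a configuration with that many.

A configuration belongs to $X$ exactly when it cannot cover $\pre(t)$ for any reaction $t$ that changes the output.
By Lemma~\ref{lem:stable}, Theorem~\ref{thm:home}, and Theorem~\ref{thm:import}(a), there is an integer constant $c$ such that $\ell=2^{2^{cr}}$ has two properties.
\begin{itemize}
\item Some element of $X$ is reachable from $x$ in at most $\ell$ steps.
\item A configuration is outside $X$ exactly when a reaction that changes the output can be enabled from it in at most $\ell$ steps.
\end{itemize}
The first property gives $k\leq 1+n\ell$.

Consider the following program, which contains a description of the CRN.
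It goes through all configurations $y$ of norm at most $1+n\ell$.
For each, it tests whether $y$ is reachable from $x$ in at most $\ell$ steps, and it uses the second property to test whether $y\in X$.
For the first $y$ that passes both tests, it prints the number of output molecules.
By the first property it prints something, and what it prints is $k$.

Each test asks about a run of at most $\ell$ steps, whose configurations take $2^{\Oo(r)}$ bits.
By Savitch's theorem~\cite{Savitch70}, the program can be implemented deterministically in space $2^{\Oo(r)}$.
The CRN is described by $\Oo(r\log r)$ bits and the rest of the program is fixed.
So both terms in the definition of $\Ks(k)$ are $\Oo(r)$.
The remaining statements follow from Theorem~\ref{thm:lds}, since halting computation is a special case of stable computation.
\end{proof}

\section{State Complexity of Protocols with Leaders}
\label{sec:protocols}

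A \emph{population protocol} with $d$ states is a Petri net with $d$ counters in which every transition consumes two agents and produces two agents.
It comes with a configuration $L$ of \emph{leaders}, an input state with unit vector $\iota$, and an output in $\{0,1\}$ for each state.
A configuration is \emph{$o$-stable} if, in every configuration reachable from it, all agents have output $o$.
The protocol \emph{decides the threshold $k$} if the following holds for every input $a\geq 2$: the $o$-stable configurations form a home space for $L+a\iota$, where $o=1$ if $a\geq k$ and $o=0$ otherwise.
Reachability sets are finite, so this agrees with the usual definition by fair executions.

\begin{theorem}\label{thm:protocols}
If a population protocol with $d$ states, leaders $L$, and geometric dimension $g$ decides the threshold $k$, then
\[
  k\leq(d+\norm{L}+2)^{2^{\Oo(g)}}.
\]
In particular, $d=\Omega(\log\log k)$ if the number of leaders is bounded, and even if it is at most $2^{(\log k)^{1-\varepsilon}}$ for a fixed $\varepsilon>0$.
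\end{theorem}
\begin{proof}
Let $X$ be the set of $1$-stable configurations of the protocol.
These are the configurations that cannot cover any state with output $0$.
We can take $n=d^4+3$, so $X$ is $b$-saturated for some $b\leq(d+2)^{2^{\Oo(g)}}$ by Lemma~\ref{lem:stable}.

Extend the net by the transition $(0,\iota)$, which adds one input agent, and keep the set $X$ unchanged.
The extended net has geometric dimension at most $g+1$.
Let $x=L+2\iota$.
In any run of the extended net, the occurrences of the new transition can be moved to the front.
So a configuration reached from $x$ with $j$ such occurrences is reachable in the protocol from $L+(j+2)\iota$.

It follows that $X$ is a home space for $x$ in the extended net: from any reachable configuration, add $k$ more input agents and let the protocol stabilise.
By Theorem~\ref{thm:home}, the extended net reaches $X$ from $x$ in $\ell\leq(d+\norm{L}+2)^{2^{\Oo(g)}}$ steps.
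Hence the protocol reaches a $1$-stable configuration on some input $a$ with $2\leq a\leq\ell+2$.
A nonempty $1$-stable configuration cannot reach a $0$-stable one.
Therefore $k\leq a\leq\ell+2$.

For the last statement, take logarithms twice and use $g\leq d$.
\end{proof}

Together with the constructions of~\cite{BEJ18,Czerner24}, this shows that the largest threshold decided with $d$ states is $2^{2^{\Theta(d)}}$, both without leaders and with any fixed number of them.

\section{Future Research}
\label{sec:future}

Theorem~\ref{thm:crn} determines the reaction complexity of every number, whereas Theorem~\ref{thm:protocols} is tight only for the easiest thresholds.
The construction of~\cite{LDS23} does not transfer directly to protocols, since it may use far more molecules than a protocol has agents.

\begin{question}
Is there a variant of $\Ks$ that describes, for every $k$ and up to a constant factor, the number of states needed to decide the threshold $k$ with a bounded number of leaders?
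\end{question}

We made no attempt to optimise the base of the exponent $2^{\Oo(g)}$.
A sharper analysis is needed to tell whether leaders help at all in the construction of large thresholds.

\begin{question}
Let $k_0(d)$ and $k_1(d)$ be the largest thresholds decided with $d$ states, without leaders and with at most one leader respectively.
Does $\log\log k_1(d)/\log\log k_0(d)$ tend to $1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AADFP06}
D.~Angluin, J.~Aspnes, Z.~Diamadi, M.~J. Fischer, and R.~Peralta.
Computation in networks of passively mobile finite-state sensors.
\emph{Distributed Computing} 18(4), 2006.

\bibitem{AAER07}
D.~Angluin, J.~Aspnes, D.~Eisenstat, and E.~Ruppert.
The computational power of population protocols.
\emph{Distributed Computing} 20(4), 2007.

\bibitem{BEJ18}
M.~Blondin, J.~Esparza, and S.~Jaax.
Large flocks of small birds: on the minimal size of population protocols.
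In \emph{STACS}, 2018.

\bibitem{Czerner24}
P.~Czerner.
Breaking through the $\Omega(n)$-space barrier: population protocols decide double-exponential thresholds.
In \emph{DISC}, 2024.

\bibitem{CE21}
P.~Czerner and J.~Esparza.
Lower bounds on the state complexity of population protocols.
In \emph{PODC}, 2021.

\bibitem{CEL23}
P.~Czerner, J.~Esparza, and J.~Leroux.
Lower bounds on the state complexity of population protocols.
\emph{Distributed Computing} 36(3), 2023.

\bibitem{CGOSZ26}
W.~Czerwi\'nski, R.~Guttenberg, {\L}.~Orlikowski, H.~Sinclair-Banks, and Y.~Zheng.
Exploring VASS parameterised by geometric dimension.
arXiv:2602.15483, 2026.

\bibitem{CO21}
W.~Czerwi\'nski and {\L}.~Orlikowski.
Reachability in vector addition systems is Ackermann-complete.
In \emph{FOCS}, 2021.

\bibitem{JL24}
P.~Jan\v{c}ar and J.~Leroux.
On the home-space problem for Petri nets and its Ackermannian complexity.
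\emph{Logical Methods in Computer Science} 20(4), 2024.

\bibitem{Kosaraju82}
S.~R. Kosaraju.
Decidability of reachability in vector addition systems.
In \emph{STOC}, 1982.

\bibitem{KMSSW23}
M.~K\"unnemann, F.~Mazowiecki, L.~Sch\"utze, H.~Sinclair-Banks, and K.~W\k{e}grzycki.
Coverability in VASS revisited: improving Rackoff's bound to obtain conditional optimality.
In \emph{ICALP}, 2023.

\bibitem{Leroux13}
J.~Leroux.
Vector addition system reversible reachability problem.
\emph{Logical Methods in Computer Science} 9(1), 2013.

\bibitem{Leroux21}
J.~Leroux.
The reachability problem for Petri nets is not primitive recursive.
In \emph{FOCS}, 2021.

\bibitem{Leroux22}
J.~Leroux.
State complexity of protocols with leaders.
In \emph{PODC}, 2022.

\bibitem{LDS23}
A.~Luchsinger, D.~Doty, and D.~Soloveichik.
Optimal information encoding in chemical reaction networks.
In \emph{DNA 29}, 2023.

\bibitem{MM82}
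E.~W. Mayr and A.~R. Meyer.
The complexity of the word problems for commutative semigroups and polynomial ideals.
\emph{Advances in Mathematics} 46(3), 1982.

\bibitem{Rackoff78}
C.~Rackoff.
The covering and boundedness problems for vector addition systems.
\emph{Theoretical Computer Science} 6, 1978.

\bibitem{Savitch70}
W.~J. Savitch.
Relationships between nondeterministic and deterministic tape complexities.
\emph{Journal of Computer and System Sciences} 4(2), 1970.

\bibitem{Schrijver86}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:cones}}
\label{app:cones}

We use two standard facts~\cite{Schrijver86}.
By Carath\'eodory's theorem, every vector of a finitely generated cone is a nonnegative combination of linearly independent generators.
A nonempty polyhedron contained in $\Q_{\geq 0}^r$ has a vertex, and a linear function that is bounded above on it attains its maximum at a vertex.
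Note also that, for $r\leq g$, an $r\times r$ matrix with entries of absolute value at most $D$ has determinant of absolute value at most $r!\,D^r\leq(nD)^g$.

\smallskip\noindent
(a) Let $i\in O$, and take $v\in\mathcal{P}$ with $v[i]=1$.
Write $v$ as a nonnegative combination of $r\leq g$ linearly independent elements of $Y$, and let $M$ be the matrix with these columns.
The polyhedron
\[
  \{\xi\in\Q_{\geq 0}^r : M\xi\geq 0,\ (M\xi)|_{F_0}=0,\ (M\xi)[i]=1\}
\]
is nonempty, so it has a vertex $\xi$.
This vertex solves a nonsingular $r\times r$ integer system with entries of absolute value at most $D$ and right-hand side in $\{0,1\}^r$.
By Cramer's rule, multiplying $\xi$ by the absolute value of the determinant gives a vector in $\N^r$ of norm at most $(nD)^g$.
So some sum of at most $g(nD)^g$ elements of $Y$ lies in $\mathcal{P}$ and is positive at $i$.
Add these sums over all $i\in O$.
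The result has at most $dg(nD)^g\leq E$ terms and is positive on $O$.
It lies in $\mathcal{P}$, so it vanishes outside $O$.

\smallskip\noindent
(b) The case $v=0$ is trivial.
Otherwise choose $M$ for $v$ in the same way, and let $i\notin O$.
Consider the function $\xi\mapsto(M\xi)[i]$ on the polyhedron
\[
  \{\xi\in\Q_{\geq 0}^r : M\xi\geq -a,\ (M\xi)|_{F_0}\leq a\}.
\]
It takes the value $v[i]$.
The matrix $M$ maps the recession cone of this polyhedron into $\mathcal{P}$, where the $i$-th entry is zero.
So the function is bounded above and attains its maximum at a vertex.
By Cramer's rule, the entries of a vertex are at most $r!\,D^{r-1}a$.
Hence $v[i]\leq r\cdot r!\,D^{r}a\leq Ea$.

\smallskip\noindent
(c) If $z=0$, take $c=1$ and the empty sum.
Otherwise write $z=M\xi$ with $\xi\geq 0$, where the columns of $M$ are $r\leq g$ linearly independent elements of $Y|_F$.
Choose $r$ linearly independent rows of $M$, and let $c$ be the absolute value of their determinant.
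Then $1\leq c\leq(nD)^g$.
By Cramer's rule, $c\xi$ lies in $\N^r$ and has norm at most $(nD)^g\norm{z}$.
Its entries therefore add up to at most $E\norm{z}$.
\qed

\end{document}
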